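\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{The sharp threshold for weak--strong uniqueness and the mean-field limit in the Cucker--Smale model with a singular communication weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the kinetic Cucker--Smale equation in dimension $d\ge2$ with the weight $\psi(s)=s^{-\alpha}$. For $0<\alpha<1$ we prove that bounded solutions are unique and H\"older stable among all measure solutions. The mean-field limit therefore holds from arbitrary initial configurations, although the particles may collide and stick. This range is sharp. For $\alpha\ge1$ such convergence fails for every bounded datum. For $\alpha$ equal to or slightly above $1$ we construct a bounded datum with a second solution, which becomes singular instantly.
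\end{abstract}

\section{Introduction}
In the Cucker--Smale (C-S) model \cite{cs}, each of $N$ particles in $\R^d$ relaxes its velocity towards the velocities of the others:
\begin{equation}\label{part}
\dot x_i=v_i,\qquad \dot v_i=\frac1N\sum_{j=1}^N\psi(|x_i-x_j|)(v_j-v_i).
\end{equation}
For large $N$ the empirical measure $\mu^N=\frac1N\sum_i\delta_{(x_i,v_i)}$ should be close to a solution of
\begin{equation}\label{kin}
\partial_tf+v\cdot\nabla_xf+{\rm div}_v(F[f]f)=0,\qquad F[f](x,v)=\int\psi(|x-x'|)(v'-v)\,df(x',v').
\end{equation}
We take $d\ge2$ and $\psi(s)=s^{-\alpha}$. We ask for which $\alpha$ the closeness of $\mu^N$ to a bounded solution at time $0$ is enough, with no other assumption, to give closeness at later times. The answer is: exactly for $\alpha<1$.

\subsection{Smooth communication weight}
For a bounded Lipschitz weight, compactly supported measure solutions of \eqref{kin} exist globally and depend in a Lipschitz way on their data in the Wasserstein distance $W_1$ \cite{hl,ccr}. Empirical measures are solutions, so the mean-field limit follows as in Dobrushin's argument \cite{dob}.

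This argument breaks down for singular forces. For position-dependent forces an estimate of the same kind is known for the one-dimensional Vlasov--Poisson equation \cite{hau}. In higher dimensions, the results of \cite{hj,bdj,dj} require random or well separated initial configurations.

\subsection{Singular communication weight}
For $0<\alpha<1$, Peszek \cite{p1} constructed global piecewise weak solutions of \eqref{part} and showed that particles can stick together in finite time. He singled out the identification of the limit $N\to\infty$ as the likely main difficulty of the theory. Uniqueness for \eqref{part} was treated in \cite{p2}. For $\alpha\ge1$, distinct initial positions give a global smooth solution without collisions \cite{ccmp}.

The closest results on \eqref{kin} are the following. Carrillo, Choi and Hauray \cite{cch} proved local well-posedness for $\alpha<d-1$ within a class of $L^p$ densities. That class contains no empirical measure. Mucha and Peszek \cite{mp} obtained measure solutions for $\alpha<\frac12$ as subsequential limits of particle systems, and proved uniqueness for finitely many atoms. They left stability open. Stability is known for $d=1$ \cite{cz} and for a matrix-valued variant of the model \cite{pp}. Both cases reduce to a first order equation, which \eqref{kin} does not do when $d\ge2$.

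We prove three results.
\begin{itemize}
\item For every $\alpha\in(0,1)$, a bounded solution is unique and stable among all measure solutions for as long as it exists (Theorem \ref{main}). This gives the mean-field limit with an algebraic rate, without cut-off, independence or separation of the particles.
\item For every $\alpha\ge1$ and every bounded datum, some approximating sequence of particle systems does not converge to a solution (Proposition \ref{unst}).
\item For $1\le\alpha\le\alpha_*$, with some $\alpha_*>1$, uniqueness itself fails. A bounded density can concentrate instantly on a set of dimension at most $2(\alpha-1)$ (Theorem \ref{wild}).
\end{itemize}

The threshold has a simple explanation. A particle of mass $m$ that crosses a ball of radius $r$ along a straight line changes the velocities in that ball by at most about $m\int_0^r\psi$. If $\alpha\ge1$ this is infinite, and arbitrarily light particles can capture each other. If $\alpha<1$ it is small. The difficulty in the latter case is that slow pairs do not move along straight lines. They may meet many times or stick, and the flow compresses phase space without bound.

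Several ingredients have known antecedents. The virial quantity in Section \ref{trip} is of interaction Morawetz type \cite{ckstt}, and a related one-pair inequality is used in \cite{p2}. The decay of $\sum|v_i-v_j|$ is a form of the monotonicity of ordered sums of velocities in \cite{p1,ht}. Section \ref{noconc} uses a commutator as in \cite{dl}. Non-uniqueness through sticky collisions accumulating at $t=0$ goes back to Bressan and Nguyen \cite{bn} for pressureless gases. Here the collisions must be produced by the C-S force itself, and the colliding masses must fill phase space with a bounded density.

\subsection{Preliminaries and notation}
Section 2 treats $\alpha<1$ and Section 3 treats $\alpha\ge1$. We write $z=(x,v)$, $x_{ij}=x_i-x_j$, $v_{ij}=v_i-v_j$, $\psi(x)=|x|^{-\alpha}$ and $\la u\ra=(1+|u|^2)^{1/2}$. We set $\psi(0)=\infty$ and $\infty\cdot0=0$. The $x$-marginal of $\mu$ is $\rho$. Double and triple integrals with no indicated measure are taken with respect to $\mu_t^{\otimes2}$ and $\mu_t^{\otimes3}$. We use the symmetrized weak formulation, as in \cite{fp}.

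\begin{defi}\label{sol}
Let $0<\alpha<2$. A weakly continuous curve $(\mu_t)_{0\le t\le T}$ of probability measures supported in one ball $B_R\subset\R^{2d}$, $R\ge1$, is a \emph{measure solution} if $D(t):=\iint\psi(x_{12})|v_{12}|^2$ is integrable on $(0,T)$ and, for all $\phi\in C^2$,
\begin{equation}\label{weak}
\frac d{dt}\int\phi\,d\mu=\int v\cdot\nabla_x\phi\,d\mu-\frac12\iint\psi(x_{12})\,v_{12}\cdot\big(\nabla_v\phi(z_1)-\nabla_v\phi(z_2)\big)
\end{equation}
in the sense of distributions. It is a \emph{bounded solution} if $\mu_t=f_t\,dz$ with $\sup_t\|f_t\|_\infty<\infty$.
\end{defi}

The last integrand is bounded by $C(\psi|v_{12}|^2+|x_{12}|^{2-\alpha})$. Taking $\phi=|v|^2$ gives the energy equality, so $\int_0^TD\le R^2$. Approximation by sums of tensor products allows test functions that are $C^1$ in time. It also gives, for symmetric $H\in C^2$,
\begin{equation}\label{pair}
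\frac d{dt}\iint H=2\iint v_1\cdot\nabla_{x_1}H-\iiint\psi(x_{13})\,v_{13}\cdot\big(\nabla_{v_1}H(z_1,z_2)-\nabla_{v_1}H(z_3,z_2)\big).
\end{equation}

The solutions of \cite{mp} are measure solutions. So are the empirical measures of the piecewise weak solutions of \cite{p1}. Indeed, their velocities are continuous, are locally absolutely continuous away from finitely many times, and have finite dissipation \cite{p2}. They obey the usual maximum principle for $|v_i|$.

\begin{lem}\label{loc}
If $\alpha<2$, every bounded, compactly supported probability density is the datum of a bounded solution on some interval $[0,T]$.
\end{lem}
\begin{proof}
Replace $\psi$ by $\min(\psi,n)$. The resulting solutions have uniformly bounded supports. Along characteristics the density grows at rate at most $d\,\psi*\rho\le C(1+\|f\|_\infty)$, so it is bounded uniformly in $n$ for a short time. Since $\psi$ is locally integrable, a weak-$*$ limit solves \eqref{weak}.
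\end{proof}

\section{Main result}
\subsection{Outline}
In this section $d\ge2$ and $0<\alpha<1$.

\begin{theo}\label{main}
Let $f$ be a bounded solution and $\mu$ a measure solution on $[0,T]$, both supported in $B_R$. There are $C>0$ and $\theta\in(0,1)$, depending only on $d,\alpha,R,T$ and $\sup_t\|f_t\|_\infty$, such that
\[
\sup_{0\le t\le T}W_1(\mu_t,f_t)\le C\,W_1(\mu_0,f_0)^\theta .
\]
In particular, $\mu_0=f_0$ implies $\mu=f$.
\end{theo}

\begin{coro}
Let $\mu^N$ be the empirical measures of piecewise weak solutions of \eqref{part} with initial data in a fixed ball. If $\mu^N_0\rightharpoonup f_0$, then $\mu^N_t\rightharpoonup f_t$ uniformly on $[0,T]$. If the initial data are independent with law $f_0$, then $\mathbb E\sup_{t\le T}W_1(\mu^N_t,f_t)\le CN^{-\theta/(2d)}$.
\end{coro}

The last claim uses the bound $\mathbb EW_1(\mu_0^N,f_0)\le CN^{-1/(2d)}$ from \cite{fg}.

We do not compare trajectories. Instead we show that $\mu$ cannot concentrate. We mollify $\mu$ at a scale $\e$ and follow the mass whose density stays below a level $K(t)$. Before mollifying, we multiply $\mu$ by a factor that depends on the nearby particles. The time derivative of this factor absorbs all interactions at distances below $\e$. Once concentration is excluded, a Gronwall argument finishes the proof. Constants $C$ depend on $d,\alpha,R,T$, and any dependence on $K$ is displayed.

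\subsection{Triples of particles}\label{trip}
For $0<\delta<1$ and $0<\beta<1$ let
\[
|u|_\delta=(|u|^2+\delta^2)^{1/2},\qquad e(u)=u/|u|_\delta,\qquad G_\beta(x)=|x|_\delta^{-\beta}x .
\]
Given three points $z_1,z_2,z_3$, let $\ell$ and $V$ be the diameters of their positions and of their velocities. Put $S=\sum_{i<j}|v_{ij}|^2/|v_{ij}|_\delta$, so that $V\le S+\delta$.

\begin{lem}\label{alg}
\begin{enumerate}
\item The quantity $v_{13}\cdot(e(v_{12})-e(v_{32}))$ is nonnegative. Its sum over the cyclic permutations of $1,2,3$ equals $S$.
\item We have $u\cdot\nabla G_\beta(x)u\ge(1-\beta)|x|_\delta^{-\beta}|u|^2$ and $|G_\beta(x_{12})-G_\beta(x_{32})|\le C|x_{13}|\,|\ell|_\delta^{-\beta}$.
\end{enumerate}
\end{lem}
\begin{proof}
The map $e$ is the gradient of a convex function, which gives the sign. With $a=v_{12}$, $b=v_{23}$, $c=v_{31}$ the quantity is $-c\cdot(e(a)+e(b))$. Since $a+b+c=0$, the cyclic sum is $a\cdot e(a)+b\cdot e(b)+c\cdot e(c)=S$.

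The bound on $\nabla G_\beta$ is a direct computation. One of $|x_{12}|,|x_{32}|$ is at least $\ell/2$, so for $|x_{13}|\le\ell/4$ the last claim follows from the mean value theorem. Otherwise we bound both terms by $\ell|\ell|_\delta^{-\beta}$.
\end{proof}

A first consequence is that the dissipation cannot accumulate at small distances.

\begin{prop}\label{glob}
For $\alpha<\beta<1$, every measure solution satisfies $\int_0^T\iint|x_{12}|^{-\beta}|v_{12}|^2\,dt\le C(\beta)$.
\end{prop}
\begin{proof}
Apply \eqref{pair} to $H=G_\beta(x_{12})\cdot v_{12}-\Lambda|v_{12}|_\delta$. Using $\psi(x_{13})\ge\ell^{-\alpha}$, Lemma \ref{alg} and symmetrization, we get
\[
\frac d{dt}\iint H\ge(1-\beta)\iint|x_{12}|_\delta^{-\beta}|v_{12}|^2+\iiint\Big(\frac\Lambda3\ell^{-\alpha}S-C\ell^{1-\alpha}|\ell|_\delta^{-\beta}V\Big).
\]
Here $\ell^{1-\alpha}|\ell|_\delta^{-\beta}V\le C\ell^{-\alpha}S+C\delta^{1-\beta}$. Fix $\Lambda$ large, integrate in time and let $\delta\to0$.
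\end{proof}

\subsection{The corrected density}
Fix $\kappa=\frac{d-1-\alpha}{d+3}$ and $p=2d+10/\kappa$. Let $\e$ be small and $r=\e^{1-\kappa}$. Define the following functions of $(t,x)$:
\begin{gather*}
m=\e^{-\alpha}\rho(\overline B(x,3r)),\qquad y=\e^{-\alpha-2\kappa}\int\Big\la\frac{x-x'}r\Big\ra^{-d-1}d\rho(x'),\qquad\chi=(1+y)^{-p},\\
\lambda=\int\max(|x-x'|,r)^{-1-\alpha}d\rho(x').
\end{gather*}
Then $m\le C\e^{2\kappa}y$, $y\le\e^{-3}$ and $\|y\|_{L^1}\le C\e^{1+\kappa}$. Since $1+\alpha<d$, the function $\lambda$ has bounded $L^1$ norm on bounded sets. The continuity equation gives $r|\partial_ty|+r|\nabla y|+r^2|\nabla^2y|\le Cy$. Considering separately the cases $m\le\e^\kappa$ and $m>\e^\kappa$, we find
\begin{equation}\label{mchi}
m\chi\le\e^\kappa\chi+C\e^{10}.
\end{equation}

Split the weight as
\[
\psi=\min(\psi,r^{-\alpha})+\psi^{\rm mid}+\mathcal N,\qquad\mathcal N=(\psi-\e^{-\alpha})_+,\qquad 0\le\psi^{\rm mid}\le\e^{-\alpha}{\bf 1}_{|x|\le r}.
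\]
Let $F$ be the force generated by $\mu$ through $\min(\psi,r^{-\alpha})$. For $z,z'\in B_{2R}$,
\begin{equation}\label{Flip}
|F(z)|\le C\lambda(x),\qquad|F(z)-F(z')|\le C(\lambda(x)+\lambda(x'))|z-z'|.
\end{equation}
Both $F$ and $\lambda$ are linear in $\mu$, and \eqref{Flip} holds for any nonnegative measure on $B_R$.

Let $\zeta$ denote a smooth radial cut-off with values in $[0,1]$, equal to $1$ on the unit ball and to $0$ outside the ball of radius $2$. With constants $M,\Lambda\ge1$ to be chosen, put
\begin{equation}\label{P}
P(X,U)=\zeta(X)\Big[2+3\Lambda+\frac{G_\alpha(X)\cdot U}{\la U\ra}-\Lambda\zeta(U)|U|_\delta\Big],\qquad P_\e(z)=M\e^{-\alpha}P(z/\e).
\end{equation}
The function $P$ is even, nonnegative and bounded. The corrected measure and its density are
\[
\nu=\chi\,(1+P_\e*\mu)\,\mu,\qquad g=\eta*\nu,\qquad\eta(z)=c\,\e^{-2d}\la z/\e\ra^{-p},\quad\int\eta=1 .
\]
For small $\e$ we have $P_\e*\mu\le Cm\le y$, so $\chi\mu\le\nu\le\mu$.

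Finally, fix a smooth concave function $q$ on $[0,\infty)$ with $q(s)=s$ for $s\le1$ and $q$ constant for $s\ge2$. For $K\ge1$ let $q_K(s)=Kq(s/K)$.

\begin{lem}\label{dens}
Let $a(z)\in[0,1]$ satisfy $ag\le2K$. For $h\ge0$ put $h^*(z)=\sup_{|z'-z|\le r}h(z')$. Then
\[
\int h\,(\eta*a)\,d\nu\le2K\int_{B_{R+1}}h^*dz+C\e^{10}\sup h .
\]
\end{lem}
\begin{proof}
The left side equals $\int a(z_0)\int\eta(z-z_0)h(z)\,d\nu(z)\,dz_0$. The part with $|z-z_0|\le r$ is at most $\int_{B_{R+1}}agh^*$. For the rest use $\int_{|z|>r}\eta\le C\e^{10}$.
\end{proof}

The lemma applies to $a=q_K'(g)$ and to $a=q_K(g)/g$. Note that $y^*\le Cy$ and $\lambda^*\le C\lambda$. The next proposition is the key estimate. It says that only the far field $F$ can decrease $\int q_K(g)$ appreciably.

\begin{prop}\label{key}
There are $M,\Lambda$, depending only on $d$ and $\alpha$, with the following property. For small $\e$, all $K\ge1$ and a.e.\ $t$, the function $\omega=\eta*q_K'(g)$ satisfies
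\[
\int q_K'(g)\,\partial_tg\,dz\ge\int(v\cdot\nabla_x\omega+F\cdot\nabla_v\omega)\,d\nu-CK\e^\kappa(1+D)-o_\delta(t).
\]
Here $o_\delta$ does not depend on $K$, and $o_\delta\to0$ in $L^1(0,T)$ as $\delta\to0$ with $\e$ and $\mu$ fixed.
\end{prop}
\begin{proof}
Put $w=\omega\chi$, $w_i=w(z_i)$, $(X_{ij},U_{ij})=(z_i-z_j)/\e$ and $\mathcal N_{ij}=\mathcal N(x_{ij})$. Let $d_{ij}=\min(1,|X_{ij}|+|U_{ij}|)$. We have $0\le w\le1$ and $\e|\nabla w|+\e^2|\nabla^2w|\le Cw$. Hence the values of $w$ at points at distance $O(\e)$ are comparable, and
\begin{equation}\label{w}
|w_1-w_2|+\e|\nabla w_1-\nabla w_2|\le C(w_1+w_2)d_{12}.
\end{equation}

Call a quantity \emph{negligible} if it is bounded by $CK\e^\kappa(1+D)$. By Lemma \ref{dens}, \eqref{mchi} and $w\mu\le\omega\nu$, the quantities
\begin{equation}\label{neg}
\frac1\e\int y\,\omega\,d\nu,\qquad\frac1\e\int w(m+m^2)\,d\mu,\qquad\int w\,m\lambda\,d\mu
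\end{equation}
are negligible. Define
\[
\Phi=\iint w_1\mathcal N_{12}\frac{|U_{12}|^2}{\la U_{12}\ra}.
\]
We have $\mathcal N_{12}|X_{12}|\le\e^{-\alpha}{\bf 1}_{|X_{12}|\le1}$, $|U_{12}|\le C/\e$ and $\iint\mathcal N_{12}|U_{12}|^2\le\e^{-2}D$. So, up to negligible terms,
\begin{equation}\label{Phi}
\iint w_1\mathcal N_{12}|U_{12}|d_{12}\le C\Phi,\qquad\iint w_1m(x_1)\mathcal N_{12}|U_{12}|d_{12}\le C\e^\kappa\Phi .
\end{equation}

The left side of the claimed inequality is the time derivative, with $\omega$ frozen, of
\[
\int\omega\,d\nu=\int w\,d\mu+\iint H,\qquad H=\tfrac12(w_1+w_2)P_\e(z_1-z_2).
\]
We compute it from \eqref{weak} and \eqref{pair}.

{\sc Step 1.} \emph{Transport and the bounded parts of the force.} When $\partial_t+v\cdot\nabla_x+F\cdot\nabla_v$ falls on $\omega$, we get the main term. When it falls on $\chi$, we get at most a multiple of the first quantity in \eqref{neg}.

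When $F$ falls on $P_\e$, we use $|\nabla_UP|\le C\la U\ra^{-1}$ and \eqref{Flip}. The result is at most a multiple of the third quantity in \eqref{neg}. The force generated by $\psi^{\rm mid}$ is bounded by $Cm(x_1)$ at all points within $2\e$ of $x_1$. It contributes at most a multiple of the second quantity.

It remains to let the transport fall on $P_\e$. This gives $M\e^{-\alpha}\iint w_1U_{12}\cdot\nabla_XP$. Derivatives of $\zeta(X)$ produce the second quantity in \eqref{neg}. By Lemma \ref{alg}, the rest is at least $(1-\alpha)M\Phi-o_\delta$, where
\[
o_\delta=M\e^{-2}\iint\Big(\psi(x_{12})-(|x_{12}|^2+\e^2\delta^2)^{-\alpha/2}\Big)|v_{12}|^2 .
\]
This tends to $0$ in $L^1(0,T)$ by dominated convergence.

{\sc Step 2.} \emph{The near field acting on $w$.} By \eqref{w} and \eqref{Phi}, this term is at least $-C_1\Phi$ up to a negligible error. The constant $C_1$ depends only on $d$ and $\alpha$. We choose $M=(C_1+1)/(1-\alpha)$, so that Steps 1 and 2 leave a gain $\Phi$.

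{\sc Step 3.} \emph{The near field acting on $H$.} This term is
\[
-\frac M2\e^{-\alpha}\iiint\mathcal N_{13}\,U_{13}\cdot(Q_{12}-Q_{32}),\qquad Q_{ij}=\e\nabla_vw_i\,P(X_{ij},U_{ij})+(w_i+w_j)\nabla_UP(X_{ij},U_{ij}).
\]
Let $\ell,V,S$ now refer to the rescaled triple $z_i/\e$. The integrand vanishes unless $\ell\le3$. Write
\[
\nabla_UP=A(X,U)-\Lambda\zeta(X)|U|_\delta\nabla\zeta(U)-\Lambda\zeta(X)\zeta(U)e(U),\qquad A=\zeta(X)\nabla_U\frac{G_\alpha(X)\cdot U}{\la U\ra},
\]
and put $\Gamma_{ij}=(w_i+w_j)\zeta(X_{ij})\zeta(U_{ij})$ and $W=w_1+w_2+w_3$. We claim that
\[
Q_{12}-Q_{32}=-\Lambda\min(\Gamma_{12},\Gamma_{32})\big(e(U_{12})-e(U_{32})\big)+\mathcal R,
\]
where
\begin{equation}\label{err}
|\mathcal R|\le C(\Lambda)(w_1+w_3)d_{13}+w_2|A(X_{12},U_{12})-A(X_{12},U_{32})|+C_2W|X_{13}|\,|\ell|_\delta^{-\alpha}
\end{equation}
and $C_2$ does not depend on $\Lambda$.

To see this, change one factor at a time. Increments of $\zeta G_\alpha$ give the last term, by Lemma \ref{alg}. The $U$-increment of $w_2A$ gives the middle term. All other factors obey \eqref{w} or are bounded and Lipschitz, uniformly in $\delta$. The remaining terms that carry the weight $w_2$ contain $\zeta(U)$ or $\nabla\zeta(U)$, and on their support $w_2\le C(w_1+w_3)$. This proves \eqref{err}.

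In the first term of \eqref{err} we integrate out $z_2$, which produces a factor $m$. By \eqref{Phi}, its contribution is at most $C\e^\kappa\Phi$ up to a negligible error.

For the middle term we use $|\nabla_UA|\le C\la U\ra^{-1}{\bf 1}_{|X|\le2}$. Its contribution is at most
\[
C\e^{-\alpha-2}D\,\sup_{z'\in B_R}\int w\,{\bf 1}_{|x-x'|\le2\e}\Big\la\frac{v-v'}\e\Big\ra^{-1}d\mu\le CK\e^{-\alpha-2}r^{d+1}D+C\e^7D .
\]
Here we used Lemma \ref{dens} and the local integrability of $|v|^{-1}$ in $\R^d$. This is negligible, since $\e^{-\alpha-2}r^{d+1}=\e^{2\kappa}$.

The last term of \eqref{err} contributes at most
\begin{equation}\label{last}
C_3\,\e^{-2\alpha}\iiint_{\ell\le3}WV|\ell|_\delta^{-\alpha},
\end{equation}
with $C_3$ independent of $\Lambda$. The triples with $\ell>\frac12$ give a multiple of the second quantity in \eqref{neg}. If $\ell\le\frac12$, then $\mathcal N_{ij}\ge c\,\e^{-\alpha}\ell^{-\alpha}$ for all three pairs. We distinguish two cases.

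If $V>1$, then each $i$ has a partner $j$ with $|U_{ij}|\ge V/2$. These triples are controlled by the second inequality in \eqref{Phi}.

If $V\le1$, then $\min(\Gamma_{12},\Gamma_{32})\ge cW$. The leading part of $Q_{12}-Q_{32}$ gives a nonnegative integrand for all triples. By symmetrization and Lemma \ref{alg}, it contributes at least
\[
c\Lambda\,\e^{-2\alpha}\iiint_{\ell\le1/2,\ V\le1}W\ell^{-\alpha}S .
\]
Since $V|\ell|_\delta^{-\alpha}\le S\ell^{-\alpha}+\delta^{1-\alpha}$, a large $\Lambda$ absorbs this part of \eqref{last}. The leftover $C\e^{-2\alpha}\delta^{1-\alpha}$ is added to $o_\delta$.

Altogether Step 3 loses at most $C\e^\kappa\Phi$, which for small $\e$ is covered by the gain $\Phi$.
\end{proof}

\subsection{Absence of concentration}\label{noconc}
\begin{prop}\label{conc}
Let $f_0\le K_0$ be a probability density on $B_R$, with $K_0\ge1$. There are $\tau>0$ and $C'$, depending only on $d,\alpha,R,T,K_0$, with the following property. If $\e$ is small and $W_1(\mu_0,f_0)\le\e^5$, then
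\[
\rho_t(B(x,s))\le C's^d\qquad\text{for all }x\in\R^d,\quad s\ge\e^{\kappa/d},\quad t\le\min(\tau,T).
\]
\end{prop}
\begin{proof}
Let $K(t)$ solve $\dot K=C_0K^2$, $K(0)=K_0$, with $C_0$ fixed below. Put $\tau=1/(2C_0K_0)$, so that $K\le2K_0$ on $[0,\tau]$. We abbreviate $q_K(g),q_K'(g)$ to $q,q'$ and set
\[
\mathcal E(t)=1-\int q\,dz,\qquad\mu^g=\big(\eta*(q/g)\big)\nu,\qquad\mu^b=\mu-\mu^g .
\]
Then $\mu^b\ge0$ has mass $\mathcal E$. Split $F=F^g+F^b$ and $\lambda=\lambda^g+\lambda^b$ accordingly. Lemma \ref{dens} gives $\lambda^g\le CK$, and $\|\lambda^b\|_{L^1(B_{2R})}\le C\mathcal E$.

The main term in Proposition \ref{key} is $I(B^g)+I(B^b)$, where
\[
I(B)=\int B\cdot\nabla\omega\,d\nu,\qquad B^g=\zeta(z/R)\,(v,F^g),\qquad B^b=\zeta(z/R)\,(0,F^b).
\]
Integration by parts gives
\begin{equation}\label{comm}
I(B)=\int\big(q\,{\rm div}B+q'\,\mathcal C\big)dz,\qquad\mathcal C(z_0)=\int(B(z)-B(z_0))\cdot\nabla\eta(z-z_0)\,d\nu(z).
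\end{equation}
Note that $|z||\nabla\eta(z)|\le p\,\eta(z)$ and $q+gq'\le4K$. By \eqref{Flip} and Lemma \ref{dens},
\[
|I(B^b)|\le C\int_{B_{2R}}\lambda^b(q+gq')\,dz+C\int\lambda^b\omega\,d\nu\le CK\mathcal E+C\e^8 .
\]

The field $B^g$ is $CK$-Lipschitz, so its commutator satisfies $|\mathcal C|\le CKg$. The right side of \eqref{comm} vanishes if $(q,q')$ is replaced by $(g,1)$, because then $\omega=1$. We subtract this identity. Concavity gives $0\le g-q\le g(1-q')$, and therefore
\[
I(B^g)\ge-C_0K\int g(1-q')\,dz\ge-C_0K\mathcal E-C_0K\int(q-gq')\,dz .
\]
This fixes $C_0$. Since $K\partial_Kq_K(g)=q-gq'$, the growth of $K$ cancels the last term. Hence
\begin{equation}\label{gron}
\dot{\mathcal E}\le CK\mathcal E+CK\e^\kappa(1+D)+o_\delta .
\end{equation}

At time $0$ we have $g-q\le(g-K_0)_+\le|\eta*(\mu_0-f_0)|$ and $1-\chi\le py$. Thus
\[
\mathcal E(0)\le C\e^{-1}W_1(\mu_0,f_0)+p\int yf_0\,dz+p\,{\rm Lip}(y)\,W_1(\mu_0,f_0)\le CK_0\e .
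\]
Choose $\delta$ so that $\int_0^To_\delta\le\e$. Then \eqref{gron} gives $\mathcal E\le C'\e^\kappa$ up to time $\min(\tau,T)$. Lemma \ref{dens} applied to $\mu^g$ now yields $\rho_t(B(x,s))\le C'\e^\kappa+C'(s+r)^d$. Since $r\le\e^{\kappa/d}$, the claim follows.
\end{proof}

\subsection{Stability}
\begin{proof}[Proof of Theorem \ref{main}]
Let $K_0=\max(1,\sup_t\|f_t\|_\infty)$. From now on $C$ may depend on $K_0$. Take $\e$ small with $W_1(\mu_0,f_0)\le\e^5$, put $s_0=\e^{\kappa/d}$, and let $t\le\min(\tau,T)$.

The field $B=\zeta(z/R)(v,F[f])$ is Lipschitz in $z$. Given a $1$-Lipschitz function $\phi$, transport it backwards from time $t$ along $B$ and mollify the result at a scale $\iota$. We obtain a test function $\phi^\iota$ with
\[
|\nabla\phi^\iota|\le C,\qquad|\nabla^2\phi^\iota|\le C/\iota,\qquad|(\partial_t+B\cdot\nabla)\phi^\iota|\le C\iota .
\]
We use it in \eqref{weak} for both $\mu$ and $f$. Let $F_0[\cdot]$ be the force with weight $\min(\psi,s_0^{-\alpha})$. By Proposition \ref{glob} with $\beta=\frac{1+\alpha}2$, the remaining part of the weight contributes at most $Cs_0^{(1-\alpha)/2}/\iota$ to the equation for $\mu$. Taking $\iota=s_0^{(1-\alpha)/4}$, we get
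\[
W_1(\mu_t,f_t)\le C\iota+C\int_0^t\!\!\int|F_0[\mu]-F[f]|\,d\mu\,dt' .
\]
We have $|F_0[f]-F[f]|\le Cs_0^{d-\alpha}$. An optimal coupling of $\mu$ and $f$ gives
\[
\int|F_0[\mu]-F_0[f]|\,d\mu\le C\,W_1(\mu,f)\,\sup_{x'}\int\max(|x-x'|,s_0)^{-1-\alpha}d\rho(x).
\]
The supremum is bounded, by Proposition \ref{conc} and $1+\alpha<d$. Gronwall's lemma yields $W_1(\mu_t,f_t)\le C\iota$.

Take $\e=W_1(\mu_0,f_0)^{1/5}$, or let $\e\to0$ if this distance is zero. If the distance is not small, there is nothing to prove. This establishes the theorem up to time $\tau$. Since $f_t\le K_0$ on all of $[0,T]$, we may repeat the argument $\lceil T/\tau\rceil$ times.
\end{proof}

\section{On the case $\alpha\ge1$ -- loss of stability and uniqueness}
\subsection{Loss of stability}
\begin{prop}\label{unst}
Let $\alpha\ge1$ and let $f_0$ be a bounded, compactly supported probability density. There are smooth solutions of \eqref{part}, with $N$ even and $\mu_0^N\rightharpoonup f_0$, and a constant $c>0$ such that
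\[
\limsup_{N\to\infty}\int|v|^2d\mu_t^N\le\int|v|^2f_0\,dz-c\qquad\text{for all }t>0 .
\]
Hence no subsequence converges to a weakly continuous curve starting at $f_0$.
\end{prop}
\begin{proof}
Let $\Pi$ be the law of $(x,v,v')$, where $(x,v)$ and $(x,v')$ have law $f_0$ and $v,v'$ are independent given $x$. Then $c=\frac14\int|v-v'|^2d\Pi>0$. Approximate $\Pi$ by $N/2$ points $(x_a,v_a,v_a')$ in a fixed ball, with distinct $x_a$. Place particles at $(x_a,v_a)$ and $(x_a+\varrho e_1,v_a')$. The solution is global and smooth by \cite{ccmp}.

There are $C_N\ge1$ and $t_N\le1/(NC_N)$, independent of small $\varrho$, such that the forces between different pairs are at most $C_N$ on $[0,t_N]$. The relative position $Z$ within a pair satisfies
\[
\frac d{dt}|\dot Z|\le-\frac2N\psi(Z)|\dot Z|+2C_N .
\]
So $\int_0^{t_N}\psi(Z)|\dot Z|\,dt$ is bounded independently of $\varrho$. As $\int_0^1s^{-\alpha}ds=\infty$, it follows that $\max_{[0,t_N]}|Z|\to0$ when $\varrho\to0$. The same inequality then gives $\dot Z(t_N)\to0$.

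For small $\varrho$, both particles of the pair therefore have velocity $\frac12(v_a+v_a')+O(1/N)$ at time $t_N$. The energy has dropped by $c+o(1)$, and it does not increase afterwards.
\end{proof}

Here the energy is lost at scales that the limit cannot see. We now spread the loss over infinitely many scales, so that the limit is a true solution.

\begin{theo}\label{wild}
Let $d\ge2$. There is $\alpha_*>1$ such that for each $\alpha\in[1,\alpha_*]$ there is a global measure solution $\mu$ with the following properties.
\begin{enumerate}
\item The datum $\mu_0$ has a bounded density.
\item For every $t>0$ the support of $\rho_t$ has Hausdorff dimension at most $2(\alpha-1)$.
\end{enumerate}
In particular, $\mu$ differs from the bounded solution of Lemma \ref{loc} with the same datum.
\end{theo}

At each positive time the solution consists of finitely many tight clusters, which merge in pairs. We describe it backwards in time, so that clusters split. We allow particles with unequal masses $m_i$ and an arbitrary total mass $m$. The change of variables $(t,v)\to(mt,v/m)$ normalizes the total mass to $1$.

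Constants are chosen in the following order: small $\theta_0$, small $\varsigma$, then $\alpha_*\le1+\min(\theta_0,\frac1{100})$, and finally a large integer $k_0$, which may depend on $\alpha$. The constants $C,c$ depend only on $d$. The symbol $o(1)$ refers to $k_0\to\infty$.

\subsection{The tree of collisions}
Let $L=2^{30}$ and $n=31d$. For $k\ge k_0$ put
\[
h_k=L^{-k},\quad u_k=2^{-k},\quad\Delta_k=\frac{h_k}{u_k}=2^{-29k},\quad t_k=\sum_{i>k}\Delta_i,\quad M_k=(h_ku_k)^d=2^{-nk}.
\]
Let $\Gamma$ be the lattice generated by the vectors $2^{-i/d}e_{i+1}$, $0\le i<d$. For $0\le l<n$ let $a_l=L\,2^{-l/d}e_{i+1}$, where $i=l\bmod d$. We call the $2^n$ vectors $\xi=\frac12\sum_l\pm a_l$ \emph{digits}. They are exactly the points whose coordinates in the basis of $\Gamma$ are half-integers in $(-L,L)$.

A \emph{node} is a finite binary word $\sigma$. Its \emph{generation} is its length $|\sigma|$, and its children are $\sigma0$ and $\sigma1$. Nodes of generation $n(k-k_0)$ have \emph{level} $k$. The root has $x_\emptyset=v_\emptyset=0$. A node $\sigma$ of level $k>k_0$ consists of a node $\hat\sigma$ of level $k-1$ followed by $n$ letters. These letters choose the signs in a digit $\xi_\sigma$, with $1$ standing for $+$. Define
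\[
v_\sigma=v_{\hat\sigma}+u_k\xi_\sigma,\qquad x_\sigma=x_{\hat\sigma}-\Delta_kv_\sigma .
\]
For large $k_0$ all $|v_\sigma|\le1$.

\begin{lem}\label{tree}
\begin{enumerate}
\item The points $(x_\sigma,v_\sigma)$ of level $k$ are distinct and lie in a translate of $h_k\Gamma\times u_k\Gamma$. In particular, a ball of radius $s\ge h_k$ contains $x_\sigma$ for at most $Cs^d/M_k$ nodes of level $k$.
\item There are points $y_\sigma$ with $y_\emptyset=0$ and $|y_\sigma-x_\sigma|\le2^{-k}h_k$ at level $k$ that have the following property. Let $Y_\sigma$ be the affine path with $Y_\sigma(t_k)=y_\sigma$ and $Y_\sigma(t_{k-1})=y_{\hat\sigma}$. If $\sigma,\sigma'$ have level $k$ and $\hat\sigma\ne\hat\sigma'$, then $|Y_\sigma-Y_{\sigma'}|\ge2^{-41k}$ on $[t_k,t_{k-1}]$.
\end{enumerate}
\end{lem}
\begin{proof}
1. The lattice property follows by induction. Suppose that $\sigma$ and $\sigma'$ give the same point. Then $x_{\hat\sigma}=x_{\hat\sigma'}$. Either $\hat\sigma=\hat\sigma'$ is the root, or $\Delta_{k-1}(v_{\hat\sigma}-v_{\hat\sigma'})\in h_{k-2}\Gamma$. In both cases
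\[
u_k(\xi_{\sigma'}-\xi_\sigma)=v_{\hat\sigma}-v_{\hat\sigma'}\in2Lu_k\Gamma .
\]
This forces $\xi_\sigma=\xi_{\sigma'}$ and $v_{\hat\sigma}=v_{\hat\sigma'}$. Induction gives $\sigma=\sigma'$.

2. We choose the points one at a time, level by level. We also require $|y_\sigma-y_{\sigma'}|\ge2^{-4k}h_k$ within each level. Only nodes $\sigma'$ with $|x_\sigma-x_{\sigma'}|\le C\Delta_k$ impose a constraint, and there are at most $C4^{dk}$ of them. For each of them, the added requirement excludes a fraction at most $2^{-3dk}$ of the ball available for $y_\sigma$.

Let $p_0=y_{\hat\sigma}-y_{\hat\sigma'}$ and $p_1=y_\sigma-y_{\sigma'}$. Then $|p_0|\ge2^{-4k}h_k$ and $|p_1-p_0|\le C\Delta_k$. If $|(1-s)p_0+sp_1|<2^{-41k}=2^{-11k}h_k$, then $s\ge c2^{-5k}$. So $p_1$ lies within $C2^{-6k}h_k$ of the line $\R p_0$. This excludes a fraction at most $C2^{-5(d-1)k}$. Since $d\ge2$, the total excluded fraction is $o(1)$.
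\end{proof}

\subsection{Approximate solutions}
Fix $J>k_0$. The nodes of level $J$, called \emph{leaves}, will be the particles, and we discard the later generations. We say that generation $j=n(k-1-k_0)+l$, with $0\le l<n$, \emph{splits in step $k$}. For this generation put
\[
s_j=t_{k-1}-lM_k^2,\qquad s_j'=s_j-M_k^7,\qquad I_j=[s_j',s_{j-1}'] .
\]
We use $J$ in place of $s'_{-1}$, and $t_J$ in place of $s'_j$ for the generation of the leaves. The intervals $I_j$ then cover $[t_J,J]$. We call $[s_j',s_j]$ the \emph{window} of generation $j$.

The particle solution will come from a fixed point. For each node $\sigma$ of generation $j$ that splits in step $k$, the unknowns are
\begin{equation}\label{unk}
A_{\sigma0},A_{\sigma1}\in L^1(I_{j+1}),\quad\|A_{\sigma i}\|_1\le2^{-14k};\qquad E_\sigma\in L^1(s_j',J),\quad\|E_\sigma\|_1\le\theta_0;\qquad|p_\sigma|\le\tfrac1{100}.
\end{equation}
All of them take values in $\R^d$. From them we build masses $m_\sigma$ and centres of mass $X_\sigma(t)$, starting with $m_\emptyset=M_{k_0}$ and $X_\emptyset\equiv0$. The induction hypothesis is that nodes $\sigma$ of level $k$ satisfy
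\begin{equation}\label{H}
|X_\sigma(t_k)-y_\sigma|\le2^{-42k},\qquad|\dot X_\sigma(t_k)-v_\sigma|\le2^{33}4^{-k}.
\end{equation}

\emph{Masses.} Let $\pi$ have level $k-1$. For the nodes $\sigma$ with $\hat\sigma=\pi$ put
\[
\bar v_\sigma=\frac{X_\pi(t_{k-1})-y_\sigma}{\Delta_k},\qquad m_\sigma=2^{-n}m_\pi(1+\mathbf l\cdot\xi_\sigma),\qquad\text{where}\quad\sum_\sigma m_\sigma\bar v_\sigma=m_\pi\dot X_\pi(t_{k-1}).
\]
By \eqref{H} at level $k-1$ we have $|\bar v_\sigma-v_\sigma|\le2^{32}4^{-k}$. The digits have mean zero and invertible covariance. So the last condition determines $\mathbf l\in\R^d$, and $|\mathbf l|\le C2^{-k}$.

For nodes between the two levels, $m_\sigma$ is the sum of these masses over the descendants and $\bar v_\sigma$ is the corresponding weighted mean. For a node $\sigma$ that splits in step $k$ with index $l$ we obtain
\begin{equation}\label{mw}
m_\sigma=(1+o(1))\,2^{-|\sigma|}M_{k_0},\qquad w_\sigma:=\bar v_{\sigma1}-\bar v_{\sigma0}=u_ka_l+O(4^{-k}).
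\end{equation}

\emph{Relative motion.} Let $\Psi(s)=\int_s^1\psi$ and $w_\sigma'=w_\sigma+|w_\sigma|p_\sigma$. Define $b_\sigma$, $\gamma_\sigma$ and $e_\sigma$ by
\[
m_\sigma\Psi(b_\sigma)=|w_\sigma'|,\qquad16\gamma_\sigma=m_\sigma b_\sigma^{1-\alpha}=m_\sigma+(\alpha-1)|w_\sigma'|,\qquad e_\sigma=w_\sigma'/|w_\sigma'| .
\]
With $j=|\sigma|$, let $Z_\sigma$ solve on $[s_j',J]$ the problem
\begin{equation}\label{two}
\ddot Z=-m_\sigma\psi(Z)\dot Z+\gamma_\sigma E_\sigma,\qquad Z(s_j)=-b_\sigma e_\sigma,\qquad\dot Z(s_j)=\gamma_\sigma e_\sigma .
\end{equation}

\emph{Centres.} For $t\ge s_j'$ put
\[
X_{\sigma1}=X_\sigma+\frac{m_{\sigma0}}{m_\sigma}Z_\sigma,\qquad X_{\sigma0}=X_\sigma-\frac{m_{\sigma1}}{m_\sigma}Z_\sigma .
\]
Continue these paths backwards over $I_{j+1}$ by $\ddot X_{\sigma i}=A_{\sigma i}$. At $s_j'$ we keep the positions, and we compute the velocities with $w_\sigma$ in place of $\dot Z_\sigma(s_j')$. The resulting jumps will vanish at the fixed point.

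By \eqref{mw}, the ratio $|w_\sigma'|/m_\sigma$ is at least $M_k^{-1/2}$. It grows by a factor at least $1.3$ from parent to child, because the mass halves while $|w_\sigma|$ decreases by a factor at most $2^{1/d}+o(1)$. Now
\[
b_\sigma=\big(1+(\alpha-1)|w'_\sigma|/m_\sigma\big)^{-1/(\alpha-1)}\quad\text{if }\alpha>1,\qquad b_\sigma=e^{-|w_\sigma'|/m_\sigma}\quad\text{if }\alpha=1 .
\]
So, given $\varsigma$, we can take $\alpha_*$ close to $1$ and then $k_0$ large to ensure
\begin{equation}\label{sep}
b_{\sigma0},\,b_{\sigma1}\le\varsigma b_\sigma,\qquad b_\sigma\le M_k^{40}.
\end{equation}

\begin{lem}\label{twolem}
If $\theta_0$ is a small absolute constant, then \eqref{two} has a solution on $[s_j',J]$ with the following properties (we omit $\sigma$).
\begin{enumerate}
\item For $t\ge s_j$ we have $\frac b2\le|Z|\le\frac{3b}2$, $|\dot Z|\le2\gamma\le|w|$ and $\int_{s_j}^J|\dot Z|\le\frac b2$.
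\item In the window we have $|Z|\ge b$ and $|\dot Z|\le2|w|$. Moreover $-Z(s_j')$ has length at least $cM_k^8$ and makes an angle $O(\theta_0)$ with $e$, and $|\dot Z(s_j')-w'|\le|w|/100$.
\item We have $\int_{s_j'}^J|\dot Z||Z|^{-1-\alpha}\le Cb^{-\alpha}$.
\end{enumerate}
\end{lem}
\begin{proof}
Note that $cM_k\le\gamma\le\theta_0|w|$. For $t\ge s_j$ we have $\frac d{dt}|\dot Z|\le-m\psi(Z)|\dot Z|+\gamma|E|$. Thus $|\dot Z|\le2\gamma$ and $\int m\psi(Z)|\dot Z|\le2\gamma$. While $|Z|\le2b$ we have $\psi(Z)\ge b^{-\alpha}/4$, so $\int|\dot Z|\le b/2$. This proves 1.

For $t\le s_j$ let $G=\exp\int_t^{s_j}m\psi(Z)\ge1$. Then
\[
\dot Z=\gamma G\Big(e+\int_{s_j}^tE/G\Big)=\gamma G\,(e+O(\theta_0)).
\]
Hence $-Z$ stays in a cone of angle $O(\theta_0)$ around $e$, and $\frac d{dt}|Z|=-\gamma G(1+O(\theta_0))$. Since $\dot G=-m\psi(Z)G$, integration gives
\[
\gamma G=\gamma+(1+O(\theta_0))\big(|w'|-m\Psi(|Z|)\big).
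\]
This bounds $|\dot Z|$. At $s_j'$ we have $|Z|\ge c\gamma M_k^7\ge cM_k^8$, so $m\Psi(|Z|)=o(|w|)$. Therefore $\dot Z(s_j')=w'+O(\theta_0|w|)$, which proves 2. Point 3 follows from point 1 and the monotonicity of $|Z|$ in the window.
\end{proof}

By the \emph{cluster} $\sigma$ we mean the set of leaves below $\sigma$. We sum over the descendants, using \eqref{sep} and Lemma \ref{twolem}. For $t\ge s_j$, the cluster $\sigma$ lies within $2b_\sigma$ of $X_\sigma$. In its window it has diameter at most $CM_k^7$. For $t\ge s_j'$ the velocities of its leaves are within $Cu_k$ of $\dot X_\sigma$. Finally, for leaves $i$ in $\sigma1$ and $i'$ in $\sigma0$, and $X_{ii'}=X_i-X_{i'}$, we have on $[s_j',J]$
\begin{equation}\label{rigid}
|X_{ii'}-Z_\sigma|\le4\varsigma b_\sigma,\qquad\int|\dot X_{ii'}-\dot Z_\sigma|\,dt\le2\varsigma b_\sigma .
\end{equation}

\begin{lem}\label{geo}
Let generation $j$ split in step $k$. Let $\sigma\ne\sigma'$ have generation $j+1$, and let $t\in I_{j+1}$.
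\begin{enumerate}
\item If $\sigma,\sigma'$ have different ancestors of level $k-1$, then $|X_\sigma-X_{\sigma'}|\ge\frac122^{-41k}$.
\item Otherwise $|X_\sigma-X_{\sigma'}|\ge c\,(M_k^8+u_k(s_{j'}'-t))$, where $j'$ is the generation of their last common ancestor.
\end{enumerate}
Moreover \eqref{H} holds at level $k$.
\end{lem}
\begin{proof}
Each of the $n$ splittings in step $k$ adds at most $C2^{-14k}$ to the velocity error. So $|\dot X_\sigma-\bar v_\sigma|\le C2^{-14k}$ on $I_{j+1}$. All splittings take place within time $nM_k^2$ of $t_{k-1}$, and $2^{-14k}\Delta_k=2^{-43k}$. The definition of $\bar v_\sigma$ now gives \eqref{H}. It also shows that $X_\sigma$ is within $C2^{-42k}$ of the path $Y_{\sigma''}$, for any node $\sigma''$ of level $k$ that equals $\sigma$ or descends from it. Point 1 follows from Lemma \ref{tree}. The overlap of the last interval with the next step has length $M_{k+1}^7$ and is harmless.

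For point 2, let $l$ be the index of generation $j'$, and consider components along $a_l$. At time $s_{j'}'$ the two branches are at least $cM_k^8$ apart in this component, by Lemma \ref{twolem}. The length of $a_l$ exceeds the sum of the lengths of the later vectors parallel to it by at least $\frac12$. Hence the branches keep separating, backwards in time, at speed at least $cu_k$. Later splittings displace the centres by $O(M_k^7)$, and they occur only after the branches are $cu_kM_k^2$ apart.
\end{proof}

The construction is now complete. It has two further consequences, which we state for a generation $j$ that splits in step $k$. On $I_j$, the distance between leaves of different clusters of generation $j$ is comparable to the distance between the centres, and is at least $cM_k^8$. In the window it is at least $cM_k^3$.

\begin{prop}\label{fix}
The unknowns \eqref{unk} can be chosen so that the leaves solve the C-S system with masses $m_i$ on $[t_J,J]$.
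\end{prop}
\begin{proof}
Let $\mathcal F_i=-\sum_{i'\ne i}m_{i'}\psi(X_{ii'})\dot X_{ii'}$ be the C-S force on the leaf $i$. Let $\mathcal F_\sigma$ be its weighted mean over the cluster $\sigma$. Define new values of the unknowns by
\[
\tilde A_\sigma=\mathcal F_\sigma,\qquad\gamma_\sigma\tilde E_\sigma=\mathcal F_{\sigma1}-\mathcal F_{\sigma0}+m_\sigma\psi(Z_\sigma)\dot Z_\sigma,\qquad\tilde p_\sigma=\frac{w_\sigma'-\dot Z_\sigma(s_{|\sigma|}')}{|w_\sigma|}.
\]
We check that they satisfy \eqref{unk}. For $\tilde p_\sigma$ this is Lemma \ref{twolem}.

{\sc Step 1.} \emph{The bound on $\tilde A$.} Let $\sigma$ have generation $j+1$, where $j$ splits in step $k$. Internal forces cancel in $\mathcal F_\sigma$, and all velocities are bounded. The clusters with the same ancestor of level $k-1$ have total mass at most $CM_k$. By Lemma \ref{geo} they contribute at most $CkM_k^{1-8(\alpha-1)}/u_k$ to $\|\tilde A_\sigma\|_1$.

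By Lemma \ref{tree}, the clusters within distance $\sqrt{\Delta_k}$ have total mass at most $C\Delta_k$. So all the other clusters contribute at most
\[
C\Delta_k\big(\Delta_k2^{41\alpha k}+\Delta_k^{-\alpha/2}\big).
\]
For $\alpha\le1.01$ both bounds are $o(2^{-14k})$.

{\sc Step 2.} \emph{The bound on $\tilde E$.} Let $\sigma$ have generation $j$ and split in step $k$. The forces between the clusters $\sigma1$ and $\sigma0$ contribute to $\gamma_\sigma\tilde E_\sigma$ a weighted mean of
\[
m_\sigma\big(\psi(Z_\sigma)\dot Z_\sigma-\psi(X_{ii'})\dot X_{ii'}\big),\qquad i\text{ in }\sigma1,\quad i'\text{ in }\sigma0 .
\]
By \eqref{rigid} and Lemma \ref{twolem}, its $L^1$ norm is at most $C\varsigma m_\sigma b_\sigma^{1-\alpha}=16C\varsigma\gamma_\sigma$.

Now consider leaves $a$ outside $\sigma$. In the window of $\sigma$ they contribute at most $CM_k^{7-3\alpha}=o(\gamma_\sigma)$ in total. For $t\ge s_j$, the difference of the forces exerted by $a$ on $i$ and on $i'$ is at most
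\[
Cm_a\big(|\dot X_{ii'}||X_{ia}|^{-\alpha}+b_\sigma|\dot X_{ia}||X_{ia}|^{-1-\alpha}\big),\qquad\text{and}\qquad\int_{s_j}^J|\dot X_{ii'}|\le b_\sigma .
\]
Let $\pi$ be the last common ancestor of $a$ and $\sigma$. Before the time $s'_{|\pi|}$ we have $|X_{ia}|\ge cM_k^8$. By \eqref{sep}, these times contribute at most $Cb_\sigma M_k^{-17}=o(\gamma_\sigma)$ in total.

After that time we apply \eqref{rigid} and Lemma \ref{twolem} to $\pi$. All the leaves $a$ with a given $\pi$ contribute at most
\[
Cm_\pi b_\sigma b_\pi^{-\alpha}\le C\gamma_\sigma\frac{m_\pi}{m_\sigma}\Big(\frac{b_\sigma}{b_\pi}\Big)^\alpha\le C\gamma_\sigma(3\varsigma)^{|\sigma|-|\pi|}.
\]
Summing over $\pi$ gives $\|\tilde E_\sigma\|_1\le C\varsigma+o(1)$. This is at most $\theta_0$ if $\varsigma$ is small.

{\sc Step 3.} \emph{The fixed point.} We have defined a continuous map of the closed convex set \eqref{unk} into itself. For fixed $J$ the distances between leaves are bounded below, and the velocities are bounded in $BV$. So the image is bounded in $BV$ and relatively compact in $L^1$. Schauder's theorem gives a fixed point.

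At the fixed point $\dot Z_\sigma(s_{|\sigma|}')=w_\sigma$, so the velocities are continuous. On $I_j$, the centres $X_\sigma$ with $|\sigma|=j$ and the vectors $Z_\sigma$ with $|\sigma|\ge j$ form linear coordinates for the positions of the leaves. In these coordinates the fixed point equations are exactly $\ddot X_i=\mathcal F_i$.
\end{proof}

\subsection{Passage to the limit}
\begin{proof}[Proof of Theorem \ref{wild}]
Let $\mu_t^J=\sum_im_i\delta_{(X_i,\dot X_i)(t+t_J)}$. These solutions have uniformly bounded supports on bounded time intervals. Fix $k<J$.

{\sc Step 1.} \emph{Dissipation at small distances.} At both times $t_J$ and $t_k$, the velocity of a leaf is within $Cu_k$ of $v_\sigma$, where $\sigma$ is its ancestor of level $k$. By the energy equality, the total dissipation on $[t_J,t_k]$ is at most $Cu_k$.

For $t\ge t_k$, leaves with different ancestors of level $k$ stay at distance at least some $\varrho_k>0$, which does not depend on $J$. Any other pair has a last common ancestor $\sigma$ that splits in a step $k'>k$. By \eqref{rigid} and Lemma \ref{twolem}, the pairs with a given $\sigma$ dissipate on $[t_k,J]$ at most
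\[
Cm_\sigma^2\,b_\sigma^{-\alpha}\,b_\sigma\,u_{k'}\le Cm_\sigma u_{k'} .
\]
Summing over $\sigma$, we obtain
\begin{equation}\label{ui}
\int\!\!\iint_{|x_{12}|<\varrho_k}\psi(x_{12})|v_{12}|^2\,d\mu_t^J\,d\mu_t^J\,dt\le Cu_k\qquad\text{for all }J>k .
\end{equation}
By \eqref{weak} and \eqref{ui}, the curves $\mu^J$ are equicontinuous in the weak topology. A subsequence converges locally uniformly to a curve $\mu$. Its dissipation is finite by lower semicontinuity. Truncating the weight in \eqref{weak} causes an error that is uniformly small, again by \eqref{ui}. So we can pass to the limit, and $\mu$ is a measure solution.

{\sc Step 2.} \emph{The datum is bounded.} At time $t_J$, a leaf below the node $\sigma$ of level $k$ has
\[
\dot X_i=v_\sigma+O(u_k),\qquad X_i=x_\sigma-(t_k-t_J)v_\sigma+O(h_k).
\]
Recall that $t_ku_k\le h_k$. By Lemma \ref{tree}, an open box with sides $h_k$ in $x$ and $u_k$ in $v$ meets at most $C$ clusters of level $k$. Each has mass at most $2M_k$, which is twice the volume of the box. Hence $\mu_0$ gives every such box a mass at most $C$ times its volume, for every $k$. So $\mu_0$ has a bounded density.

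{\sc Step 3.} \emph{Concentration.} Let $t>t_k$. Then $\rho_t^J$ is carried by at most $1/M_k$ balls of radius $2\max b_\sigma$, the maximum being over the nodes of level $k$. For $\alpha>1$ this radius is at most $C(\alpha)M_k^{1/(2(\alpha-1))}$. For $\alpha=1$ it is at most $2\exp(-M_k^{-1/2})$. The same covering bounds hold for $\rho_t$. Letting $k\to\infty$ gives the bound on the dimension.
\end{proof}

\begin{rem}
Both solutions in Theorem \ref{wild} satisfy the energy equality, and the singular one is a limit of collision-free particle solutions with unequal masses. Neither property can therefore single out the bounded solution. Mucha and Peszek \cite{mp} asked whether regular distributions can create Dirac masses. For $\alpha<1$, Theorem \ref{main} excludes this during the lifespan of the bounded solution. For $\alpha=1$, Theorem \ref{wild} gives instantaneous concentration on a set of dimension zero, though it does not produce atoms.
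\end{rem}

\begin{rem}
The threshold for the mean-field limit from arbitrary configurations is settled for all $\alpha>0$ by Theorem \ref{main} and Proposition \ref{unst}. Non-uniqueness is proved only for $1\le\alpha\le\alpha_*$, since \eqref{sep} needs $\alpha$ close to $1$. The datum we construct is bounded, and we do not claim that it is smooth. Theorem \ref{main} makes no claim beyond the lifespan of the bounded solution, and we have not optimized $\theta$.
\end{rem}

\end{document}
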